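\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumptions}
\newtheorem{notation}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A Short Proof of Short Time Existence for\\
Scaled Mean Curvature Flow Coupled to Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Abels, Bürger and Garcke
for a closed immersed hypersurface that moves by a scaled mean curvature flow
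while a concentration diffuses on it. Expressing the curvature by the time
derivative of the height function turns the system into a triangular pair of
scalar equations whose coefficients contain only first derivatives. One
contraction in a lower order norm solves this pair. The argument also gives
uniqueness on the whole interval of existence, and an existence time that is
uniform in both initial values.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the existence of local solutions to
\begin{subequations}\label{eq:geo}
\begin{align}
V &= g(c)H, \qquad g(c):=G(c)-G'(c)c,\\
\partial^\square c &= \Delta_\Gamma\big(G'(c)\big)+cHV.
\end{align}
\end{subequations}
The unknowns are a moving closed hypersurface $\Gamma$ in $\R^{d+1}$ and a
concentration $c$ on it. We write $V$ for the normal velocity, $H$ for the
mean curvature, $\Delta_\Gamma$ for the Laplace--Beltrami operator and
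$\partial^\square$ for the normal time derivative. The given function $G$ is
an energy density: the flow keeps the mass $\int_\Gamma c\,\mathrm d\mathcal A$
fixed and satisfies
\[
\frac{\mathrm d}{\mathrm dt}\int_\Gamma G(c)\,\mathrm d\mathcal A
=-\int_\Gamma |\nabla_\Gamma G'(c)|^2+V^2\,\mathrm d\mathcal A,
\]
see \cite{ABG}. The conditions $g>0$ and $G''>0$ make the equations parabolic.

Abels, Bürger and Garcke proved short time existence for \eqref{eq:geo} in
\cite[Theorem 3.28]{ABG}, building on the thesis \cite{Buerger}. Their
existence time is uniform over a family of initial surfaces, which is used in
\cite{ABG2} to construct self-intersections. Elliott, Garcke and Kovács
analyze a finite element method for the system in \cite{EGK}. A closely
related coupling, with the concentration entering the law for $V$ additively,
models diffusion-induced grain boundary motion. Mayer and Simonett \cite{MS}
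solved it as a fully nonlinear system by means of maximal regularity. For
closed space curves carrying a diffusing quantity, Bene\v{s}, Kol\'a\v{r} and
\v{S}ev\v{c}ovi\v{c} \cite{BKS} obtain local solutions from the theory of
Da Prato and Grisvard \cite{DPG} and Angenent \cite{Angenent}.

When $\Gamma$ is described by a height function $\rho$, the term $cHV$ is
quadratic in the second derivatives of $\rho$, so the system is fully
nonlinear. The proof in \cite{ABG,Buerger}, the only one known to us, handles
this by two nested fixed point arguments in spaces of functions that are
Hölder continuous in time. Each of them needs its own compatibility condition
and its own contraction estimate. The dependence of the inner fixed point on
the data has to be estimated, and the spatial regularity of the initial values
is recovered afterwards by a separate argument.

Our proof rests on three observations. First, the second derivatives of $\rho$
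enter the equation for the concentration only through one scalar quantity, and
the equation for $\rho$ expresses this quantity by $\partial_t\rho$. All
remaining coefficients depend on first derivatives only (Lemma
\ref{lem:triangular}). Second, we can therefore freeze these coefficients and
solve two \emph{linear} scalar equations one after the other. The resulting
map gains one derivative, so for short times it is a contraction in a lower
order norm (Section \ref{sec:contraction}). Third, if we work with functions
that are merely continuous in time, but in the space of the initial values,
then no compatibility condition arises and no spatial regularity is lost.
Hölder regularity in time follows by interpolation, and the uniform existence
time follows by compactness (Section \ref{sec:main}).

The tools are known. The formulation of the problem and the order in which the
two equations are treated come from \cite{ABG}. Continuous maximal regularity
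goes back to \cite{DPG}. Contracting in a lower order norm is the classical
method for quasilinear equations, see \cite{Amann}. The point of this paper is
that, after the substitution above, this method applies directly to
\eqref{eq:geo}. We use no lemma of \cite{ABG} and no existence theorem for
nonlinear equations or for systems, such as those of
\cite[Chapter 8]{Lunardi}. The only result on differential equations that we
quote is Theorem \ref{thm:linear}, on a single linear equation with
time-independent coefficients. Linear theory of this kind is also an input of
\cite{ABG}.

The outcome is Theorem \ref{thm:main}. It contains \cite[Theorem 3.28]{ABG}
and adds uniqueness on the whole interval of existence, which was left open
there.

\section{Preliminaries}

\subsection{Function Spaces}\label{sec:spaces}

Let $W\subset\R^d$ be open, bounded and convex, and let
$\sigma\in(0,\infty)\setminus\N$ and $k:=\lfloor\sigma\rfloor$. The little
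Hölder space $h^\sigma(\overline W)$ consists of the functions in
$C^k(\overline W)$ whose derivatives $f$ of order $k$ satisfy
$|f(x)-f(y)|=o(|x-y|^{\sigma-k})$ uniformly as $|x-y|\to0$. It carries the
usual Hölder norm. The spaces $h^\sigma([0,T],X)$ with values in a Banach
space $X$ are defined in the same way.

Let $M$ be a closed $C^4$-manifold and $\sigma<4$. We define $h^\sigma(M)$
through finitely many local parameterizations $\overline W\to M$ that cover
$M$. The norm $\|\cdot\|_\sigma$ is the sum of the local norms, so it dominates
$\|\cdot\|_{C^0}$. Other parameterizations of class $C^4$ give the same space
and an equivalent norm. Vector-valued functions and tensor fields are treated
componentwise, and the norm of a pair is the sum of the two norms.

By Whitney's theorem \cite[Chapter 2, Theorem 2.9]{Hirsch}, the $C^4$-structure
of $M$ contains a smooth atlas. We fix one and use it for all computations in
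coordinates. We also fix a smooth Riemannian metric on $M$ and denote its
Hessian by $D^2f=[D_{ij}f]$. For a tensor field $A=[A^{ij}]$ we put
$A:D^2f:=A^{ij}D_{ij}f$. Repeated indices are summed.

We need three standard facts. Multiplication is a bounded bilinear map on
$h^\sigma$. For $\sigma_0<\sigma_1$ the embedding
$h^{\sigma_1}(M)\hookrightarrow h^{\sigma_0}(M)$ is compact. Finally, if
$\kappa\in(0,1)$ and none of the three orders is an integer, then
\begin{equation}\label{eq:interpol}
\|f\|_{\kappa\sigma_0+(1-\kappa)\sigma_1}
\le C\|f\|_{\sigma_0}^{\kappa}\|f\|_{\sigma_1}^{1-\kappa},
\end{equation}
see for instance \cite[Section 2.2]{SS}.

For $\sigma\in(0,2)\setminus\{1\}$ and $T\in(0,1]$ we set
\[
\F_{\sigma,T}:=C^1\big([0,T],h^\sigma(M)\big)\cap
C^0\big([0,T],h^{2+\sigma}(M)\big),\qquad
\|v\|_{\F_{\sigma,T}}:=|\partial_tv|_\sigma+|v|_{2+\sigma}.
\]
Here and below, $|f|_\tau:=\sup_{0\le t\le T}\|f(t)\|_\tau$.

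\begin{lemma}[Regularity in Time]\label{lem:time}
Let $\kappa\in(0,1)$ with $2+\sigma-2\kappa\notin\N$. Then
\[
\F_{\sigma,T}\hookrightarrow h^\kappa\big([0,T],h^{2+\sigma-2\kappa}(M)\big)
\]
with a constant independent of $T$. In particular, the case $\kappa=\frac12$
gives
\begin{equation}\label{eq:gain}
|v-v(0)|_{1+\sigma}\le CT^{1/2}\|v\|_{\F_{\sigma,T}}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:interpol},
\[
\|v(t)-v(t')\|_{2+\sigma-2\kappa}\le
C|t-t'|^\kappa\,|\partial_tv|_\sigma^\kappa\,
\|v(t)-v(t')\|_{2+\sigma}^{1-\kappa}.
\]
The last factor is at most $(2|v|_{2+\sigma})^{1-\kappa}$. By uniform
continuity, it tends to zero uniformly as $|t-t'|\to0$.
\end{proof}

\subsection{Maximal Regularity}

The following is the scalar, second order, unweighted case of the maximal
regularity theorem of Shao and Simonett \cite[Section 3]{SS}, which is restated
in \cite[Theorem 1.1]{DSS}. There, $h^\sigma$ is denoted by $bc^\sigma$.

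\begin{theorem}\label{thm:linear}
Let $M$ be a smooth closed Riemannian manifold, $\sigma\in(0,2)\setminus\{1\}$
and $T\in(0,1]$. Let $A_*=[A_*^{ij}]$ be a symmetric, positive definite tensor
field of class $h^\sigma$ on $M$. Then
$v\mapsto(\partial_tv-A_*:D^2v,\,v(0))$ is an isomorphism from
$\F_{\sigma,T}$ onto $C^0([0,T],h^\sigma(M))\times h^{2+\sigma}(M)$.
\end{theorem}

\begin{lemma}\label{lem:linear}
For $A_*$ as in Theorem \ref{thm:linear} there are $\varepsilon,K>0$ with the
following property for all $T\in(0,1]$. Let the tensor field $A$ and the
function $f$ be of class $C^0([0,T],h^\sigma)$ with
$|A-A_*|_\sigma\le\varepsilon$, and let $v_0\in h^{2+\sigma}(M)$. Then
\[
\partial_tv-A:D^2v=f,\qquad v(0)=v_0
\]
has a unique solution $v\in\F_{\sigma,T}$, and
$\|v\|_{\F_{\sigma,T}}\le K(|f|_\sigma+\|v_0\|_{2+\sigma})$.
\end{lemma}

\begin{proof}
Let $K_0$ be the norm of the inverse in Theorem \ref{thm:linear} for $T=1$.
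Extending $f$ to $[0,1]$ by the value $f(T)$ shows that $K_0$ bounds the
inverse for every $T\le1$. Replacing $A_*$ by $A$ changes the operator by at
most $C\varepsilon$ in norm. If $C\varepsilon K_0\le\frac12$, the Neumann
series gives the claim with $K=2K_0$.
\end{proof}

\subsection{Geometric Setting}\label{sec:geometry}

Let $\alpha\in(0,1)$ and let $\Sigma=\bar\theta(M)$ be an
$h^{4+\alpha}$-immersed closed hypersurface. This means that
$M\subset\R^{d+1}$ is a closed connected hypersurface of class $h^{4+\alpha}$
and that $\bar\theta\colon M\to\R^{d+1}$ is an immersion of the same class. Let
$\nu_\Sigma\colon M\to\R^{d+1}$ be a continuous unit normal. Both $\bar\theta$
and $\nu_\Sigma$ are then of class $h^{3+\alpha}$.

Fix $R^\Sigma>0$ such that $\mathrm d\bar\theta+z\,\mathrm d\nu_\Sigma$ is
injective at every point of $M$ whenever $|z|\le R^\Sigma$. By compactness,
every sufficiently small number will do. For $\rho\in C^1(M)$ with
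$\|\rho\|_{C^0}\le R^\Sigma$ let $\theta_\rho:=\bar\theta+\rho\nu_\Sigma$. In
coordinates,
\[
\partial_i\theta_\rho=(\partial_i\bar\theta+\rho\,\partial_i\nu_\Sigma)
+\partial_i\rho\,\nu_\Sigma .
\]
The $d$ vectors in parentheses are linearly independent and orthogonal to
$\nu_\Sigma$. Hence the matrix
\[
\Theta_\rho:=(\partial_1\theta_\rho,\dots,\partial_d\theta_\rho,\nu_\Sigma)
\]
is invertible, whatever the values of $\partial_i\rho$. In particular,
$\theta_\rho$ is an immersion. Let $n_\rho$ be the last row of
$\Theta_\rho^{-1}$. It is characterized by
$n_\rho\cdot\partial_i\theta_\rho=0$ and $n_\rho\cdot\nu_\Sigma=1$. Thus
$\nu_\rho:=n_\rho/|n_\rho|$ is a unit normal along $\theta_\rho$, and
\[
a(\rho):=\frac1{\nu_\Sigma\cdot\nu_\rho}=|n_\rho|.
\]

Let $[g_\rho^{ij}]$ be the inverse of the induced metric
$[\partial_i\theta_\rho\cdot\partial_j\theta_\rho]$. The surface gradient,
pulled back to $M$, is
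$\nabla_\rho f=g_\rho^{ij}\,\partial_if\,\partial_j\theta_\rho$. For
$\rho\in C^2(M)$, the mean curvature $H(\rho)=-\operatorname{div}_\rho\nu_\rho$
and the Laplace--Beltrami operator are given by
\begin{equation}\label{eq:HDelta}
H(\rho)=\nu_\rho\cdot g_\rho^{ij}D_{ij}\theta_\rho,\qquad
\Delta_\rho f=g_\rho^{ij}\big(D_{ij}f-D_{ij}\theta_\rho\cdot\nabla_\rho f\big).
\end{equation}
Indeed, with $\partial_i\partial_j$ in place of $D_{ij}$ these are the usual
formulas. The difference $D_{ij}-\partial_i\partial_j$ is a combination of the
$\partial_k$. It contributes nothing, because
$\nu_\rho\cdot\partial_k\theta_\rho=0$ and
$\partial_k\theta_\rho\cdot\nabla_\rho f=\partial_kf$.

\subsubsection*{The Equations on $M$}

Suppose that $\Gamma(t)=\theta_{\rho(t)}(M)$, and let $u$ be the pullback of
$c$ to $M$. Then $V=\partial_t\rho/a(\rho)$, and $\partial^\square c$ pulls
back to $\partial_tu-\partial_t\rho\,\nu_\Sigma\cdot\nabla_\rho u$. So
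\eqref{eq:geo} becomes the system studied in \cite{ABG},
\begin{subequations}\label{eq:sys}
\begin{align}
\partial_t\rho&=g(u)a(\rho)H(\rho),\label{eq:sys1}\\
\partial_tu&=\Delta_\rho G'(u)+g(u)a(\rho)H(\rho)\,\nu_\Sigma\cdot\nabla_\rho u
+g(u)H(\rho)^2u.\label{eq:sys2}
\end{align}
\end{subequations}
It does not depend on the sign chosen for $\nu_\rho$.

\section{Short-Time Existence}

We first bring \eqref{eq:sys} into triangular form and check the regularity of
its coefficients. Section \ref{sec:contraction} solves the system for initial
values near a given pair of functions, and Section \ref{sec:main} deduces the
theorem.

\begin{ass}\label{ass}
Let $\alpha\in(0,1)$ and $\beta\in(0,\frac12)$ with
$s:=2\beta+\alpha\notin\N$. Let $G\in C^6(\R)$ satisfy $G''>0$ and $g>0$. Let
$\Sigma$ and $R^\Sigma$ be as in Section \ref{sec:geometry}. The letter
$\sigma$ stands for $\alpha$ or $s$. Since $\sigma<1+\alpha$, both
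$\bar\theta$ and $\nu_\Sigma$ are of class $h^{2+\sigma}$.
\end{ass}

\begin{notation}\label{not}
We write $w=(\rho,u)$ and define
\[
Y_\sigma:=h^{1+\sigma}(M)^2,\qquad
U_\sigma:=\{w\in Y_\sigma \mid \|\rho\|_{C^0}\le R^\Sigma\}.
\]
For $w\in U_\sigma$ let
$b_\rho:=g_\rho^{ij}\big(D_{ij}\bar\theta
+2\,\partial_i\rho\,\partial_j\nu_\Sigma+\rho\,D_{ij}\nu_\Sigma\big)$ and
\begin{align*}
A_1(w)&:=g(u)\,[g_\rho^{ij}], &
B_1(w)&:=g(u)\,n_\rho\cdot b_\rho,\\
A_2(w)&:=G''(u)\,[g_\rho^{ij}], &
B_2(w)&:=G'''(u)|\nabla_\rho u|^2
-G''(u)\big(b_\rho-(n_\rho\cdot b_\rho)\nu_\Sigma\big)\cdot\nabla_\rho u,\\
&& B_3(w)&:=\Big(1-\frac{G''(u)}{g(u)}\Big)\,\nu_\Sigma\cdot\nabla_\rho u,\\
&& B_4(w)&:=\frac{u}{g(u)|n_\rho|^2}.
\end{align*}
The tensor fields $A_1(w)$ and $A_2(w)$ are symmetric and positive definite.
None of the six coefficients contains a second derivative of $w$.
\end{notation}

\begin{lemma}\label{lem:triangular}
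For $w\in\F_{\sigma,T}^2$ with values in $U_\sigma$, the system \eqref{eq:sys}
is equivalent to
\begin{subequations}\label{eq:tri}
\begin{align}
\partial_t\rho-A_1(w):D^2\rho&=B_1(w),\label{eq:tri1}\\
\partial_tu-A_2(w):D^2u&=B_2(w)+B_3(w)\,\partial_t\rho
+B_4(w)\,(\partial_t\rho)^2.\label{eq:tri2}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Put $q:=g_\rho^{ij}D_{ij}\rho$. The product rule gives
$g_\rho^{ij}D_{ij}\theta_\rho=q\nu_\Sigma+b_\rho$. Using \eqref{eq:HDelta},
$a(\rho)\nu_\rho=n_\rho$ and the chain rule, we obtain
\begin{align*}
a(\rho)H(\rho)&=q+n_\rho\cdot b_\rho,\\
\Delta_\rho G'(u)&=A_2(w):D^2u-G''(u)(q\nu_\Sigma+b_\rho)\cdot\nabla_\rho u
+G'''(u)|\nabla_\rho u|^2.
\end{align*}
The first identity shows that \eqref{eq:sys1} and \eqref{eq:tri1} are the same
equation. When it holds, we have
\[
q=\frac{\partial_t\rho}{g(u)}-n_\rho\cdot b_\rho,\qquad
H(\rho)=\frac{\partial_t\rho}{g(u)|n_\rho|}.
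\]
Inserting the second identity and these two expressions into \eqref{eq:sys2}
turns it into \eqref{eq:tri2}.
\end{proof}

\begin{lemma}\label{lem:coeff}
The coefficients $A_1,A_2,B_1,\dots,B_4$ map $U_\sigma$ into $h^\sigma$. They
are Lipschitz continuous, and hence bounded, on every bounded subset of
$U_\sigma$.
\end{lemma}

\begin{proof}
It suffices to argue in one parameterization with domain $\overline W$. Let
$J(w)$ be the vector that lists the components of
\[
\rho,\quad u,\quad \partial_i\rho,\quad \partial_iu,\quad \Theta_\rho,\quad
\partial_i\nu_\Sigma,\quad D_{ij}\bar\theta,\quad D_{ij}\nu_\Sigma .
\]
Then $J\colon Y_\sigma\to h^\sigma(\overline W,\R^N)$ is affine and continuous.
Each component of each coefficient has the form $\Psi\circ J(w)$, where $\Psi$
is defined on the open set $O\subset\R^N$ on which the matrix entry $\Theta$ is
invertible. We have $\Psi\in C^3(O)$, because $g$, $1/g$, $G''$ and $G'''$ are
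$C^3$ and all other operations are smooth on $O$.

Let $w$ range over a bounded subset of $U_\sigma$. The value $J(w)(x)$ is a
continuous function of $(x,\rho(x),u(x),\partial\rho(x),\partial u(x))$. This
tuple stays in a compact set
$\overline W\times[-R^\Sigma,R^\Sigma]\times[-C,C]^{2d+1}$, on which $\Theta$
is invertible by Section \ref{sec:geometry}. So all values of $J(w)$ lie in one
compact subset of $O$. After multiplying $\Psi$ by a cut-off function we may
assume $\Psi\in C^3(\R^N)$, and Lemma \ref{lem:comp} applies.
\end{proof}

\subsection{The Contraction}\label{sec:contraction}

\begin{proposition}\label{prop:local}
Let Assumptions \ref{ass} hold and let $w_*=(\rho_*,u_*)\in Y_\sigma$ with
$\|\rho_*\|_{C^0}<R^\Sigma$. There is $r>0$ such that for every $\delta>0$
there are $T_0\in(0,1]$ and $C_0>0$ with the following property. If
$0<T\le T_0$ and $w_0\in h^{2+\sigma}(M)^2$ satisfies
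\[
\|w_0\|_{2+\sigma}\le\delta,\qquad \|w_0-w_*\|_{1+\sigma}\le r/2,
\]
then \eqref{eq:sys} has exactly one solution $w\in\F_{\sigma,T}^2$ with
$w(0)=w_0$ and $|w-w_*|_{1+\sigma}\le r$. This solution takes values in
$U_\sigma$ and satisfies $\|w\|_{\F_{\sigma,T}}\le C_0$.
\end{proposition}

\begin{proof}
Take $\varepsilon$ and $K$ such that Lemma \ref{lem:linear} holds for both
$A_1(w_*)$ and $A_2(w_*)$. By Lemma \ref{lem:coeff} we can choose $r>0$ such
that $\|w-w_*\|_{1+\sigma}\le r$ implies $w\in U_\sigma$ and
$\|A_k(w)-A_k(w_*)\|_\sigma\le\varepsilon$ for $k=1,2$. We work in the complete
metric space
\[
\mathcal M_T:=\big\{w\in C^0([0,T],Y_\sigma)\;\big|\;
|w-w_*|_{1+\sigma}\le r\big\}.
\]
The constants below may depend on $w_*$ and $\delta$, but not on $T\le1$, on
$w_0=(\rho_0,u_0)$ or on elements of $\mathcal M_T$.

\smallskip\noindent\emph{Step 1: The map.}
Let $w\in\mathcal M_T$. By Lemma \ref{lem:coeff}, all $A_k(w)$ and $B_k(w)$ are
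bounded by $C$ in $C^0([0,T],h^\sigma)$. We use Lemma \ref{lem:linear} to solve
first
\[
\partial_t\xi-A_1(w):D^2\xi=B_1(w),\qquad \xi(0)=\rho_0,
\]
and then, with
$f:=B_2(w)+B_3(w)\,\partial_t\xi+B_4(w)\,(\partial_t\xi)^2$,
\[
\partial_t\eta-A_2(w):D^2\eta=f,\qquad \eta(0)=u_0.
\]
The lemma gives $\|\xi\|_{\F_{\sigma,T}}\le C$. Hence $|f|_\sigma\le C$, and
therefore $\|\eta\|_{\F_{\sigma,T}}\le C$. So $\Phi(w):=(\xi,\eta)$ satisfies
\begin{equation}\label{eq:bound}
\|\Phi(w)\|_{\F_{\sigma,T}}\le C_0 .
\end{equation}
By Lemma \ref{lem:triangular} and the uniqueness in Lemma \ref{lem:linear}, the
fixed points of $\Phi$ are exactly the solutions
$w\in\F_{\sigma,T}^2\cap\mathcal M_T$ of \eqref{eq:sys} with $w(0)=w_0$.

\smallskip\noindent\emph{Step 2: Differences.}
Let $\tilde w\in\mathcal M_T$, and define $\tilde\xi$, $\tilde f$ and
$\tilde\eta$ accordingly. The differences $\xi-\tilde\xi$ and
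$\eta-\tilde\eta$ vanish at $t=0$ and solve
\begin{align*}
\big(\partial_t-A_1(w):D^2\big)(\xi-\tilde\xi)
&=\big(A_1(w)-A_1(\tilde w)\big):D^2\tilde\xi+B_1(w)-B_1(\tilde w),\\
\big(\partial_t-A_2(w):D^2\big)(\eta-\tilde\eta)
&=\big(A_2(w)-A_2(\tilde w)\big):D^2\tilde\eta+f-\tilde f.
\end{align*}
By Lemmas \ref{lem:linear} and \ref{lem:coeff} and by \eqref{eq:bound}, the
first equation gives
$\|\xi-\tilde\xi\|_{\F_{\sigma,T}}\le C|w-\tilde w|_{1+\sigma}$. Consequently,
\[
|f-\tilde f|_\sigma\le
C\big(|w-\tilde w|_{1+\sigma}+|\partial_t\xi-\partial_t\tilde\xi|_\sigma\big)
\le C|w-\tilde w|_{1+\sigma}.
\]
The second equation now gives the same bound for
$\|\eta-\tilde\eta\|_{\F_{\sigma,T}}$. Thus
\begin{equation}\label{eq:lip}
\|\Phi(w)-\Phi(\tilde w)\|_{\F_{\sigma,T}}\le C|w-\tilde w|_{1+\sigma}.
\end{equation}

\smallskip\noindent\emph{Step 3: Short times.}
Both $\Phi(w)$ and $\Phi(\tilde w)$ start at $w_0$. Combining \eqref{eq:gain}
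with \eqref{eq:bound} and \eqref{eq:lip}, we find $C_1$ such that
\[
|\Phi(w)-w_*|_{1+\sigma}\le \frac r2+C_1T^{1/2},\qquad
|\Phi(w)-\Phi(\tilde w)|_{1+\sigma}\le C_1T^{1/2}|w-\tilde w|_{1+\sigma}.
\]
Choose $T_0\le1$ with $C_1T_0^{1/2}\le\frac12\min\{r,1\}$. For $T\le T_0$ the
map $\Phi$ is a contraction of $\mathcal M_T$ into itself. It has a unique
fixed point, which obeys \eqref{eq:bound}.
\end{proof}

\subsection{The Existence Theorem}\label{sec:main}

We repeat the hypotheses in the final statement. The solution space of
\cite{ABG} is
\[
\E_{1,T}:=h^{1+\beta}\big([0,T],h^\alpha(M)\big)\cap
h^\beta\big([0,T],h^{2+\alpha}(M)\big).
\]

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ and $\beta\in(0,\frac12)$ with $2\beta+\alpha\notin\N$.
Let $G\in C^6(\R)$ with $G''>0$ and $g>0$, where $g(c)=G(c)-G'(c)c$. Let
$\Sigma=\bar\theta(M)$ be an $h^{4+\alpha}$-immersed closed hypersurface with
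unit normal $\nu_\Sigma$, and let $R^\Sigma>0$ be as in Section
\ref{sec:geometry}. For any $\delta_0\in(0,R^\Sigma)$ and $\delta>0$ there are
$T\in(0,1]$ and $R>0$ such that the following holds for all
$\rho_0,u_0\in h^{2+2\beta+\alpha}(M)$ with
\begin{equation}\label{eq:data}
\|\rho_0\|_{2+2\beta+\alpha}+\|u_0\|_{2+2\beta+\alpha}\le\delta,\qquad
\|\rho_0\|_{1+\alpha}\le\delta_0 .
\end{equation}
\begin{enumerate}
\item[(i)] There are
$\rho,u\in\E_{1,T}\cap C^0([0,T],h^{2+2\beta+\alpha}(M))$ with
$\rho(0)=\rho_0$ and $u(0)=u_0$ that solve \eqref{eq:sys} in
$h^\beta([0,T],h^\alpha(M))$. They satisfy
\[
\|\rho\|_{\E_{1,T}},\ \|u\|_{\E_{1,T}}\le R,\qquad
\|\rho(t)\|_{1+\alpha}<R^\Sigma\quad\text{for all }t\in[0,T].
\]
\item[(ii)] Let $0<T'\le T$. Every solution of \eqref{eq:sys} in
$\F_{\alpha,T'}^2$ with the same initial values equals $(\rho,u)$ on $[0,T']$.
In particular, this holds for every such solution in $\E_{1,T'}^2$.
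\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: Existence with a uniform time.}
Let $s=2\beta+\alpha$. The pairs $w_0=(\rho_0,u_0)$ satisfying \eqref{eq:data}
form a bounded set in $h^{2+s}(M)^2$, so their closure $\mathcal K$ in $Y_s$ is
compact. Each $w_*\in\mathcal K$ has $\|\rho_*\|_{C^0}\le\delta_0<R^\Sigma$.
Proposition \ref{prop:local} with $\sigma=s$ therefore assigns to it numbers
$r$, $T_0$ and $C_0$. Finitely many of the open balls with center $w_*$ and
radius $r/2$ cover $\mathcal K$. Let $T$ be the smallest of the corresponding
$T_0$, and let $C_*$ be the largest of the corresponding $C_0$. Then every
$w_0$ with \eqref{eq:data} is the initial value of a solution
$w=(\rho,u)\in\F_{s,T}^2$ with values in $U_s$ and
$\|w\|_{\F_{s,T}}\le C_*$. By \eqref{eq:gain},
\[
\|\rho(t)\|_{1+\alpha}\le\delta_0+CT^{1/2}C_* .
\]
We decrease $T$, independently of $w_0$, until the right hand side is smaller
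than $R^\Sigma$.

\smallskip\noindent\emph{Step 2: Regularity in time.}
Since $2+s-2\beta=2+\alpha$, Lemma \ref{lem:time} with $\kappa=\beta$ shows
that $\rho$ and $u$ belong to $h^\beta([0,T],h^{2+\alpha}(M))$. Hence
$D^2\rho$ and $D^2u$ are of class $h^\beta([0,T],h^\alpha)$. So are all
$A_k(w)$ and $B_k(w)$, by Lemma \ref{lem:coeff} with $\sigma=\alpha$. This
class is closed under products. Therefore \eqref{eq:tri1} shows that it
contains $\partial_t\rho$, and then \eqref{eq:tri2} shows that it contains
$\partial_tu$. Each of these steps bounds the norm in terms of $C_*$,
independently of $w_0$. This proves (i).

\smallskip\noindent\emph{Step 3: Uniqueness.}
Let $\tilde w\in\F_{\alpha,T'}^2$ be a solution with $\tilde w(0)=w_0$. Let
$t_0\in[0,T']$ be the largest time such that $w=\tilde w$ on $[0,t_0]$, and
suppose that $t_0<T'$. As $\|\rho(t_0)\|_{C^0}<R^\Sigma$, we can apply
Proposition \ref{prop:local} with $\sigma=\alpha$, taking $w(t_0)$ both as
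$w_*$ and as the initial value. By continuity, the solutions $w(t_0+\cdot)$ and
$\tilde w(t_0+\cdot)$ stay within distance $r$ of $w_*$ in $Y_\alpha$ for a
short time. By the proposition they agree for a short time, which contradicts
the choice of $t_0$.
\end{proof}

\begin{remark}
To recover \cite[Theorem 3.28]{ABG}, let $u_0$ and $\delta_1>0$ be given as
there. Take $\delta:=\delta_1+\|u_0\|_{2+2\beta+\alpha}$ and
$\delta_0:=R^\Sigma/2$. Then \eqref{eq:data} holds whenever
$\|\rho_0\|_{2+2\beta+\alpha}<\delta_1$ and $\|\rho_0\|_{1+\alpha}<\delta_0$.
All conclusions persist if $\delta_0$ or $T$ is decreased. Theorem
\ref{thm:main} is stronger in four respects: $\delta_0$ depends only on
$\Sigma$; the numbers $T$ and $R$ depend on $u_0$ only through its norm;
uniqueness holds on all of $[0,T]$; and $G\in C^6$ suffices in place of
$G\in C^7$.
\end{remark}

\appendix
\section{Composition Operators}

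We include the proof of the standard fact used in Lemma \ref{lem:coeff}.

\begin{lemma}\label{lem:comp}
Let $W\subset\R^d$ be open, bounded and convex, let
$\sigma\in(0,2)\setminus\{1\}$ and let $\Psi\in C^3(\R^N)$. Then
$v\mapsto\Psi\circ v$ maps $h^\sigma(\overline W,\R^N)$ into
$h^\sigma(\overline W)$ and is Lipschitz continuous on bounded sets.
\end{lemma}

\begin{proof}
We first show that for $\psi\in C^{1+\lfloor\sigma\rfloor}(\R^N)$ the map
$v\mapsto\psi\circ v$ sends bounded subsets of $h^\sigma$ to bounded subsets of
$h^\sigma$. For $\sigma<1$ this holds because $\psi$ is Lipschitz continuous on
balls. For $\sigma>1$ we write
$\partial_i(\psi\circ v)=(\nabla\psi\circ v)\cdot\partial_iv$, and use the
first case and the product estimate in $h^{\sigma-1}$.

This applies to $\Psi$ and to the components of $\nabla\Psi$. The Lipschitz
bound follows by taking Hölder norms in the pointwise identity
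\[
\Psi\circ v-\Psi\circ\tilde v
=\int_0^1\nabla\Psi\big(\tilde v+\tau(v-\tilde v)\big)\cdot(v-\tilde v)\,
\mathrm d\tau. \qedhere
\]
\end{proof}

\end{document}
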